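\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\title{Blow-up and lifespan estimates for relativistic fluids in Minkowski and Einstein--de~Sitter spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove blow-up results for the three-dimensional relativistic Euler equations which require no assumption on the size, symmetry or vorticity of the data. In Minkowski spacetime, we remove the largeness condition from the theorem of Guo and Tahvildar-Zadeh: under their thermodynamic assumptions, every compactly supported perturbation of a fluid at rest with positive energy blows up, provided that the background sound speed satisfies $c^2\leqslant 3/10$. This statement is false for $c^2>1/3$. In generalized Einstein--de Sitter spacetimes, we prove blow-up and lifespan estimates up to and including the conjectured critical expansion rate. The main tools are a convexity identity for relativistic fluids and superpositions of exponential solutions of the linearized equation.
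\end{abstract}

\begin{flushleft}
\textbf{AMS Classification (2020)} Primary: 35B44, 35Q75, 35L65; Secondary: 76Y05, 33C10
\end{flushleft}

\section{Introduction}

It has been known since the work of Sideris \cite{Sid85} that a smooth, compactly supported perturbation of a three-dimensional ideal gas at rest may develop a singularity. He proved two theorems. The first concerns data with large radial momentum. The second concerns data of any size which are, on average, compressed and outgoing near the front. The latter was sharpened by means of exponential test functions in \cite{JZ20,LS23}; see also \cite{Sid26} for weak solutions. For small irrotational data, geometric methods show that the singularity is a shock \cite{CM14,KWYY26}.

Much less is known for relativistic fluids. Let $n,\rho,p$ be the particle density, the energy density and the pressure. Let $(u^0,u)$, with $u^0=\sqrt{1+|u|^2}$, be the four-velocity, and set
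\[
N\doteq nu^0,\qquad W\doteq \rho+(\rho+p)|u|^2,\qquad M\doteq(\rho+p)u^0u .
\]
The Euler equations in Minkowski spacetime are the case $\mu=0$ of the system
\begin{equation}\label{Euler}
\begin{cases}
\partial_\tau N+\dv(nu)=0,\\
\partial_\tau W+\dv M=-\frac{\mu}{\tau}(\rho+p)|u|^2,\\
\partial_\tau M+\dv\big((\rho+p)u\otimes u\big)+\nabla p=-\frac{\mu}{\tau}M .
\end{cases}
\end{equation}
Consider data which agree outside the unit ball with a fluid at rest having energy density $\bar\rho$, entropy $\bar s$ and sound speed $c$. Under assumptions (A1), (A2) below, Guo and Tahvildar-Zadeh \cite{GT99} proved blow-up when $c<1/3$, $s\geqslant\bar s$, the energy $\mathcal E=\int(W-\bar\rho)\dd x$ is positive, and
\begin{equation}\label{large}
\int_{\R^3} x\cdot M\dd x>\frac{2c}{1-3c^2}\bigg(\int_1^\infty\frac{\mathrm dr}{\mathcal Er^2+\frac{4\pi}{3}\bar\rho\, r^5}\bigg)^{-1}.
\end{equation}
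Condition \eqref{large} excludes a whole neighborhood of the background. Pan and Smoller \cite{PS06} obtained a related result, again for large data, and left open the formation of singularities for more general data. At the other extreme, Christodoulou \cite{Chr07} described shock formation for small data, in the region where the flow is irrotational and isentropic. Further results concern one-dimensional flows or data with vacuum \cite{AZ21,ABZ23}, and self-similar implosions \cite{SWZ24}. Sideris' second theorem does not carry over directly, because it rests on the sign of the nonlinear part of the momentum flux in a direction $\omega$. The relativistic counterpart of this quantity contains the term $(\rho+p)\big((u\cdot\omega)^2-c^2|u|^2\big)$, which has no sign.

The same question arises in the generalized Einstein--de Sitter (EdeS) spacetime $[1,\infty)\times\Sigma$ with metric $-\mathrm dt^2+t^{2k}\mathrm dx^2$, where $0\leqslant k<1$. Let $p=c^2\rho$. We take the components of the four-velocity in the frame $(\partial_t,t^{-k}\nabla)$, multiply $n$ by $t^{3k}$, and multiply $\rho,p$ by $t^{3k(1+c^2)}$. The Euler equations then become \eqref{Euler} with
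\begin{equation}\label{mu}
\tau=\phi_k(t)\doteq\frac{t^{1-k}}{1-k},\qquad \mu\doteq\frac{k(1-3c^2)}{1-k},
\end{equation}
and the homogeneous fluid becomes a constant solution. For $\Sigma=\R^3$ and $c^2=1/3$, Speck \cite{Spe13} deduced its instability from \cite{Chr07}. For $\Sigma=\T^3$, Fajman, Maliborski, Ofner, Oliynyk and Wyatt \cite{F25} proved stability when $3k(1-c^2)>2$, that is, when $\mu>2$. On the basis of numerical experiments \cite{F24}, they conjectured that this condition is sharp.

In this paper we show that \eqref{large} can be dropped, and we prove instability for $0\leqslant\mu\leqslant2$. The approach comes from Palmieri's work \cite{Pal20} on the semilinear wave equation in EdeS spacetime, which builds on \cite{YZ06,WY19}. There, the functions $\e^{\lambda x\cdot\omega}$ are multiplied by solutions of a non-autonomous ODE of Bessel type. They are then superposed in $\lambda$ with a weight $\lambda^q$, chosen so that the nonlinear term accumulates logarithmically in time. Here the limit $q\downarrow-1$ will detect the total energy of the perturbation. The positivity which $|u|^p$ provides in \cite{Pal20} is supplied by a new identity (Proposition \ref{Prop identity}), in which conservation of particles repairs the sign of the momentum flux.

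\subsection{Notations}

The spatial slices are $\Sigma=\R^d\times\T^{3-d}$, where $\T=\R/\mathbb Z$, and $\omega$ denotes a unit vector in $\R^d\times\{0\}$. Data are prescribed at $t=1$, that is, at $\tau_0\doteq1/(1-k)\geqslant1$. We write $f\lesssim g$ if $f\leqslant Cg$ for a constant $C>0$, and $f\approx g$ if $f\lesssim g\lesssim f$. The mean value over $\omega\in\mathbb S^2$ is $\langle\cdot\rangle$, and $\mathrm K_\alpha$ is the modified Bessel function of the second kind.

We describe the fluid by its enthalpy per particle $h=h(p,s)$, a smooth positive function of $p>0$ and $s\geqslant\bar s$. Thus $n=1/\partial_ph$ and $\rho=nh-p$, and the sound speed is given by $c_s^{-2}=\partial_p\rho$. The background state is $(p,s,u)=(\bar p,\bar s,0)$, and $c\doteq c_s(\bar p,\bar s)$. We choose units in which $\bar n=\bar h=1$, so that $\bar\rho+\bar p=1$. Finally,
\[
D\doteq2(N-1)-(W-\bar\rho).
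\]

\subsection{Main results}

We always assume the following.
\begin{itemize}
\item[(A0)] $n>0$, $0<c_s<1$, and the temperature $\partial_sh$ is positive for $s>\bar s$.
\item[(A1)] $\rho(p,s)$ is nonincreasing in $s$.
\item[(A2)] $c_s(p,s)$ is nondecreasing in $p$.
\end{itemize}
These conditions hold for polytropic gases with adiabatic exponent in $(1,2)$, see \cite{GT99}. Barotropic fluids are included by omitting the variable $s$. The \emph{Minkowski case} is $k=0$, with any such equation of state. The \emph{EdeS case} is $0<k<1$, with $p=c^2\rho$ and $0<c^2\leqslant1/3$; here $h=n^{c^2}$. In both cases $\mu\geqslant0$.

\begin{definition}
Initial data $(p_0,s_0,u_0)\in\mathcal C^1(\Sigma)$ are \emph{admissible} if $p_0>0$, $s_0\geqslant\bar s$, and they agree with the background outside a compact set $S_0$. The \emph{lifespan} $T$ is the supremum of the times $t$ such that \eqref{Euler} has a $\mathcal C^1$ solution with these data, and with $p>0$, on $[\tau_0,\phi_k(t))\times\Sigma$. We set $\mathcal T\doteq\phi_k(T)$.
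\end{definition}

\begin{remark}\label{Rem support}
Entropy is constant along the flow lines, so the condition $s\geqslant\bar s$ persists. Moreover, a $\mathcal C^1$ solution agrees with the background outside
\[
S(\tau)\doteq\{x\in\Sigma:\ \mathrm{dist}(x,S_0)\leqslant c(\tau-\tau_0)\}.
\]
This is the standard domain of dependence property, see \cite{Sid84} and \cite[Proposition 1]{GT99}. Its proof by local energy estimates is not affected by the right-hand side of \eqref{Euler}, which has order zero and vanishes at the background.
\end{remark}

\begin{theorem}\label{Thm energy}
Consider the Minkowski case with $\Sigma=\R^3$. For admissible data let
\[
\mathcal E\doteq\int_{\R^3}(W-\bar\rho)\dd x,\qquad \mathcal N\doteq\int_{\R^3}(N-1)\dd x .
\]
Then $T<\infty$ in each of the following situations:
\begin{itemize}
\item[(i)] $c^2\leqslant3/10$ and $\mathcal E>0$;
\item[(ii)] $c^2\leqslant3/7$, $\mathcal N\geqslant0$, and the data are not identically equal to the background.
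\end{itemize}
If instead $c^2>1/3$, there are smooth admissible data with $\mathcal E>0$ and $T=\infty$.
\end{theorem}

Part (i) is the theorem of \cite{GT99} without \eqref{large}, and with $c^2<1/9$ relaxed to $c^2\leqslant3/10$. Part (ii) covers the radiation fluid $p=\rho/3$. It shows, for instance, that every compactly supported velocity field $u_0\not\equiv0$, with $p_0=\bar p$ and $s_0=\bar s$, leads to blow-up.

Theorem \ref{Thm energy} will be deduced from the next criterion, which in the Minkowski case allows every $c\in(0,1)$. Let
\[
\kappa(\lambda)\doteq c\,\frac{\mathrm K_{(\mu+1)/2}(c\lambda\tau_0)}{\mathrm K_{(\mu-1)/2}(c\lambda\tau_0)},
\]
so that $\kappa(\lambda)=c$ when $\mu=0$.

\begin{theorem}\label{Thm criterion}
Let $d\in\{1,2,3\}$ and $\mu\leqslant3-d$. There exists $\lambda_0=\lambda_0(k,c)\geqslant0$, with $\lambda_0=0$ if $\mu=0$, such that $T<\infty$ for all admissible data satisfying
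\begin{equation}\label{criterion}
\int_\Sigma\e^{\lambda x\cdot\omega}\big(M\cdot\omega+\kappa(\lambda)D\big)\dd x>0
\end{equation}
for some $\lambda>\lambda_0$ and some $\omega$.

Moreover, let $(p_0,s_0,u_0)=(\bar p+\varepsilon f,\bar s,\varepsilon g)$, where $f,g\in\mathcal C_0^1(\Sigma)$ satisfy
\[
\int_\Sigma\e^{\lambda x\cdot\omega}\big(g\cdot\omega+c^{-2}\kappa(\lambda)f\big)\dd x>0
\]
for some $\lambda>\lambda_0$ and some $\omega$. Then, for small $\varepsilon>0$ and with $C$ independent of $\varepsilon$,
\begin{equation}\label{lifespan}
T(\varepsilon)\leqslant\begin{cases}C\varepsilon^{-\frac{2}{(1-k)(3-d-\mu)}}&\mbox{if }\mu<3-d,\\ \exp(C\varepsilon^{-1})&\mbox{if }\mu=3-d.\end{cases}
\end{equation}
\end{theorem}

Condition \eqref{criterion} is generic, see Remark \ref{Rem generic}. For $d=1$ the range in Theorem \ref{Thm criterion} is exactly the conjectured one, $3k(1-c^2)\leqslant2$. Our last result concerns the spatial slices used in \cite{Spe13} and in \cite{F24,F25}.

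\begin{theorem}\label{Thm instability}
Consider the EdeS case.
\begin{itemize}
\item[(i)] Let $\Sigma=\R^3$ and $\mu<1$, that is, $k(2-3c^2)<1$. Then there is a sequence of $\mathcal C_0^\infty$ perturbations of the background which tends to zero in every Sobolev space $H^j(\R^3)$, and whose members all have finite lifespan.
\item[(ii)] Let $\Sigma=\T^3$ and $\mu\leqslant2$. Let $p_0=\bar p+\varepsilon f(x_1)$ and $u_0=0$, where $f\in\mathcal C^\infty(\T)$ is not constant. Then, for small $\varepsilon>0$,
\[
T(\varepsilon)\approx\varepsilon^{-\frac{2}{2-3k(1-c^2)}}\quad\mbox{if }\mu<2,\qquad\qquad \log T(\varepsilon)\approx\varepsilon^{-1}\quad\mbox{if }\mu=2 .
\]
\end{itemize}
\end{theorem}

Part (ii) shows that the stability condition of \cite{F25} is sharp and that the critical line is unstable. It is the only statement in which we use symmetry, and we prove it by characteristics rather than by test functions.

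We prove Theorem \ref{Thm criterion} in Section \ref{Sec criterion}, Theorem \ref{Thm energy} in Section \ref{Sec Minkowski} and Theorem \ref{Thm instability} in Section \ref{Sec EdeS}.

\section{Relativistic Euler equations: the blow-up criterion}\label{Sec criterion}

We first derive an identity in which the Hessian of a test function appears as a quadratic form. We then construct convex test functions which solve the linearized equation up to a small error. Their supports travel slightly faster than sound and eventually leave $S(\tau)$. The associated functional must vanish at that time, although it can decrease only slightly.

\subsection{The fundamental identity}

We use the enthalpy current and the reciprocal of the dynamic volume, which are familiar from the theory of relativistic shocks \cite{Tau48}:
\[
V\doteq hu,\qquad Z\doteq hu^0-1,\qquad Y\doteq\frac nh=\frac{\rho+p}{h^2}.
\]
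Then $(1+Z)^2=h^2+|V|^2$ and
\[
N=Y(1+Z),\quad nu=YV,\quad W=Y(1+Z)^2-p,\quad M=Y(1+Z)V,\quad (\rho+p)u\otimes u=YV\otimes V.
\]
We also introduce the following functions of $(p,s)$:
\[
P\doteq p-\bar p,\qquad A\doteq Y-1+P,\qquad \Pi\doteq P-c^2A,\qquad \Theta\doteq\tfrac12Y(h^2-1)-P .
\]
Direct substitution gives
\begin{align}
\eta&\doteq(W-\bar\rho)-(N-1)=YZ(1+Z)-P=\tfrac12Y(|V|^2+Z^2)+\Theta,\label{eta}\\
D&=N-1-\eta=A-YZ^2,\label{D}\\
|V|^2-Z^2&=2h(u^0-1)-(h-1)^2\geqslant-(h-1)^2.\label{cone}
\end{align}
The first two equations in \eqref{Euler} yield
\begin{equation}\label{laws}
\partial_\tau\eta+\dv(YZV)=-\tfrac\mu\tau Y|V|^2,\qquad \partial_\tau D+\dv\big(Y(1-Z)V\big)=\tfrac\mu\tau Y|V|^2 .
\end{equation}

\begin{lemma}\label{Lemma thermo}
The following statements hold for all $p>0$ and $s\geqslant\bar s$.
\begin{itemize}
\item[(i)] $\Pi\geqslant2c^2\Theta\geqslant0$, and $\Theta$ vanishes only at $(\bar p,\bar s)$.
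\item[(ii)] There are $\delta_0,C>0$ such that $\delta A\leqslant\frac12\Pi+C\delta^2$ for $0\leqslant\delta\leqslant\delta_0$.
\item[(iii)] In the EdeS case, $Y(h-1)^2\lesssim\Pi$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\partial_p(h^2/2)=1/Y$ and $\partial_pY=(c_s^{-2}-1)/h^2>0$. Therefore
\[
\Theta=\tfrac12Y(p,s)\big(h(\bar p,s)^2-1\big)+\int_{\bar p}^p\Big(\frac{Y(p,s)}{Y(p',s)}-1\Big)\dd p'.
\]
Both terms are nonnegative. The first vanishes only for $s=\bar s$, and the second only for $p=\bar p$. Next, $Yh^2=\rho+p$ implies $\Pi-2c^2\Theta=P-c^2(\rho-\bar\rho)$. As observed in \cite{GT99}, (A1) and (A2) give $\rho(p,s)\leqslant\rho(p,\bar s)\leqslant\bar\rho+P/c^2$. This proves (i).

By (A0) and (A1), $Y$ is nonincreasing in $s$. Since $\Pi=(1-c^2)P-c^2(Y-1)$, we get $\Pi(p,s)\geqslant\Pi(p,\bar s)$. By (A2) and $\partial_ph>0$ we have $\partial_p^2Y<0$, so $\Pi(\cdot,\bar s)$ has positive second derivative. It vanishes at $\bar p$ together with its first derivative. Hence
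\begin{equation}\label{coercive}
\Pi\gtrsim\min\{P^2,|P|\}.
\end{equation}
Since $c^2A=P-\Pi\leqslant|P|$, (ii) follows by considering $|P|\leqslant1$ and $|P|\geqslant1$ separately.

In the EdeS case $Y(h-1)^2$ is $O(P^2)$ near $\bar p$. It is at most $1$ for $p\leqslant\bar p$, and at most $Yh^2=(1+c^{-2})p$ for $p\geqslant\bar p$. Thus (iii) also follows from \eqref{coercive}.
\end{proof}

For a solution of \eqref{Euler} with admissible data and a $\mathcal C^2$ function $\Psi=\Psi(\tau,x)$, we define
\[
F[\Psi](\tau)\doteq\tau^\mu\int_\Sigma\big(M\cdot\nabla\Psi-D\,\Psi_\tau\big)\dd x .
\]
We write $\mathcal L\doteq\partial_\tau^2+\frac\mu\tau\partial_\tau-c^2\Delta$ for the linearized operator.

\begin{proposition}\label{Prop identity}
For $\tau_0\leqslant\tau<\mathcal T$ we have
\begin{align}
\tau^{-\mu}\frac{\mathrm d}{\mathrm d\tau}F[\Psi]&=\int_{S(\tau)}Y\big(Z^2\Psi_{\tau\tau}+2Z\,V\cdot\nabla\Psi_\tau+\nabla^2\Psi(V,V)\big)\dd x\notag\\
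&\quad+\int_{S(\tau)}\Big(\Pi\,\Delta\Psi-A\,\mathcal L\Psi-\frac\mu\tau\Psi_\tau\,Y(|V|^2-Z^2)\Big)\dd x.\label{identity}
\end{align}
In particular, the first integral is nonnegative if $\Psi$ is convex in $(\tau,x)$.
\end{proposition}

\begin{proof}
We use the momentum equation and the second identity in \eqref{laws}, and integrate by parts. There are no boundary terms by Remark \ref{Rem support}. The left-hand side of \eqref{identity} becomes the integral of
\[
Y\nabla^2\Psi(V,V)+P\Delta\Psi+\big(M-Y(1-Z)V\big)\cdot\nabla\Psi_\tau-D\big(\Psi_{\tau\tau}+\tfrac\mu\tau\Psi_\tau\big)-\tfrac\mu\tau Y|V|^2\Psi_\tau .
\]
It remains to insert $M-Y(1-Z)V=2YZV$, $D=A-YZ^2$ and $P=\Pi+c^2A$.
\end{proof}

\begin{remark}
Identity \eqref{identity} is a spacetime version of Lighthill's formulation of the Newtonian equations \cite{Lig52}. It is essential to use $D$ rather than $W-\bar\rho$, although for isentropic flows the two agree to first order.
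\end{remark}

\subsection{Auxiliary functions}

Let $\nu$ be the measure on $[1,\infty)$ given by the unit mass at $z=1$ if $\mu=0$, and by $\mathrm d\nu=(z^2-1)^{\mu/2-1}\mathrm dz$ if $\mu>0$. Suppose that $G\in\mathcal C^2(\R)$ decays exponentially at $-\infty$, together with its first two derivatives. Then
\begin{equation}\label{EPD}
\mathcal L\int G(x\cdot\omega-c\tau z)\dd\nu(z)=0 .
\end{equation}
This is clear for $\mu=0$. For $\mu>0$ the left-hand side equals
\[
-\frac c\tau\int_1^\infty\partial_z\Big((z^2-1)^{\mu/2}G'(x\cdot\omega-c\tau z)\Big)\dd z=0.
\]
The choice $G(\sigma)=\e^{\lambda\sigma}$ gives the exponential solutions
\[
\Phi_{\lambda,\omega}(\tau,x)\doteq y(\tau;\lambda)\,\e^{\lambda x\cdot\omega},\qquad y(\tau;\lambda)\doteq\int\e^{-c\lambda\tau z}\dd\nu(z)=C_\mu(c\lambda\tau)^{\frac{1-\mu}2}\mathrm K_{\frac{\mu-1}2}(c\lambda\tau),
\]
with $C_\mu>0$, see \cite[10.32.8, 10.39.2]{NIST}. Since $(r^{-\alpha}\mathrm K_\alpha(r))'=-r^{-\alpha}\mathrm K_{\alpha+1}(r)$, condition \eqref{criterion} says exactly that $F[\Phi_{\lambda,\omega}](\tau_0)>0$.

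We need to truncate and shift these solutions. From now on let
\[
G(\sigma)\doteq(1+\sigma/L)_+^3\,\e^{\lambda\sigma},\qquad L>0,
\]
so that $0\leqslant\lambda G'\leqslant G''$. Let $a=a(\tau)$ be a $\mathcal C^2$ function such that
\begin{equation}\label{a}
a\geqslant0,\qquad0\leqslant a'\leqslant1,\qquad0\leqslant-a''\leqslant(1+\mu)a',
\end{equation}
and define
\[
\Psi_a(\tau,x)\doteq\int G\big(x\cdot\omega-c\tau z-a(\tau)\big)\dd\nu(z).
\]
This function is convex in $(\tau,x)$, because $G$ is convex and nondecreasing and $a$ is concave. It is nonincreasing in $\tau$. It vanishes, together with its derivatives up to order two, where $x\cdot\omega\leqslant c\tau+a(\tau)-L$.

\begin{lemma}\label{Lemma aux}
There exists $\lambda_0=\lambda_0(k,c)\geqslant0$, equal to zero if $\mu=0$, such that for $\lambda>\lambda_0$ and $\tau\geqslant1$
\begin{equation}\label{aux1}
\frac\mu\tau|\partial_\tau\Psi_a|\,Y(h-1)^2\leqslant\frac12\Pi\,\Delta\Psi_a .
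\end{equation}
Moreover, given $R>0$, in the region $x\cdot\omega\leqslant c\tau+R$ we have
\begin{equation}\label{aux2}
0\leqslant\mathcal L\Psi_a\leqslant C_1a'\Delta\Psi_a,\qquad 0\leqslant\Delta\Psi_a\leqslant C_1\tau^{-\mu/2},
\end{equation}
where $C_1$ depends only on $k,c,\lambda,L,R$.
\end{lemma}

\begin{proof}
We omit the argument of $G$, so that $\Delta\Psi_a=\int G''\dd\nu$. Inequality \eqref{aux1} is trivial for $\mu=0$. Let $\mu>0$ and $\lambda\geqslant(1+\mu)/c$. Then $\partial_z(\e^zG')=\e^z(G'-c\tau G'')\leqslant0$. Chebyshev's integral inequality for the finite measure $\e^{-z}\mathrm d\nu$ gives
\[
\int zG'\dd\nu\leqslant\frac{\int z\e^{-z}\dd\nu}{\int\e^{-z}\dd\nu}\int G'\dd\nu .
\]
Consequently $|\partial_\tau\Psi_a|=\int(cz+a')G'\dd\nu\leqslant C\lambda^{-1}\Delta\Psi_a$, with $C$ depending only on $\mu$. By Lemma \ref{Lemma thermo} (iii), we obtain \eqref{aux1} if $\lambda_0\geqslant(1+\mu)/c$ is large enough.

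Next, \eqref{EPD} implies
\[
\mathcal L\Psi_a=a'\int(2cz+a')G''\dd\nu-\Big(a''+\frac\mu\tau a'\Big)\int G'\dd\nu .
\]
This is nonnegative, since $a''\leqslant0$ and $\mu G'\leqslant cG''$. If $x\cdot\omega\leqslant c\tau+R$, the argument of $G$ is at most $R$, and only the values $z\leqslant1+(R+L)/(c\tau)$ contribute. These values are bounded uniformly in $\tau$, and they form a set of $\nu$-measure $O(\tau^{-\mu/2})$. Together with \eqref{a}, this proves \eqref{aux2}.
\end{proof}

\subsection{The differential inequality}

\begin{proposition}\label{Prop main}
Let $\lambda>\lambda_0$, $L,R>0$ and $\tau_1\in[\tau_0,\mathcal T)$. Assume that for $\tau\geqslant\tau_1$
\[
S(\tau)\subset\{x\cdot\omega\leqslant c\tau+R\},\qquad \big|S(\tau)\cap\{x\cdot\omega\geqslant c\tau-L\}\big|\leqslant m(\tau),
\]
where $m$ is a positive $\mathcal C^1$ function with $0\leqslant m'\leqslant m/\tau$. Let $\Psi_0$ correspond to $a\equiv0$. If $F_1\doteq F[\Psi_0](\tau_1)>0$, then
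\begin{equation}\label{main}
\min\{F_1,m(\tau_1)\}\int_{\tau_1}^{\mathcal T}\frac{\mathrm d\tau}{\tau^{\mu/2}m(\tau)}\leqslant C .
\end{equation}
The constant $C$ depends only on the equation of state, on $k,\lambda,L,R,\tau_1$, and on an upper bound for $\sup|D(\tau_1,\cdot)|$.
\end{proposition}

\begin{proof}
Let $\delta_1\doteq\min\{1,\delta_0/C_1\}$ and $0<\delta\leqslant\delta_1m(\tau_1)$. The function
\[
a(\tau)\doteq\delta\int_{\tau_1}^\tau\frac{\mathrm dr}{r^{\mu/2}m(r)}
\]
satisfies \eqref{a} and $C_1a'\leqslant\delta_0$. We apply \eqref{identity} to $\Psi_a$ and discard the first integral by convexity. By \eqref{cone} and \eqref{aux1},
\[
\frac{\mathrm d}{\mathrm d\tau}F[\Psi_a]\geqslant\tau^\mu\int_{S(\tau)}\Big(\frac12\Pi\,\Delta\Psi_a-A\,\mathcal L\Psi_a\Big)\dd x.
\]
Now \eqref{aux2} and Lemma \ref{Lemma thermo} (ii) give
\[
\frac{\mathrm d}{\mathrm d\tau}F[\Psi_a]\geqslant-C\tau^\mu(a')^2\int_{S(\tau)}\Delta\Psi_a\dd x\geqslant-C\tau^{\mu/2}m\,(a')^2=-C\delta a' .
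\]
Since $a(\tau_1)=0$, the initial value satisfies
\[
F[\Psi_a](\tau_1)=F_1+\tau_1^\mu a'(\tau_1)\int_\Sigma D\,\Big(\int G'\dd\nu\Big)\dd x\geqslant F_1-C\delta .
\]
Suppose that $a(\tau_2)=R+L$ for some $\tau_2<\mathcal T$. Then the derivatives of $\Psi_a$ vanish on $S(\tau_2)$, and we obtain
\[
0=F[\Psi_a](\tau_2)\geqslant F_1-C_2\delta,
\]
with $C_2$ independent of $\delta$. This is impossible for $\delta=\min\{F_1/(2C_2),\delta_1m(\tau_1)\}$. With this choice, therefore, $a<R+L$ on $[\tau_1,\mathcal T)$, which proves \eqref{main}.
\end{proof}

\subsection{Blow-up and lifespan estimates}

Write $x=(x',x'')\in\R^d\times\T^{3-d}$ and choose $R$ with $S_0\subset\{|x'|\leqslant R\}$. The cap
\[
\{x'\in\R^d:\ |x'|\leqslant c\tau+R,\ x'\cdot\omega\geqslant c\tau-L\}
\]
has height at most $R+L$ and radius at most $\sqrt{2(c\tau+R)(R+L)}$. Hence Proposition \ref{Prop main} applies with $m(\tau)=C\tau^{(d-1)/2}$, and $F_1>0$ implies
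\begin{equation}\label{main2}
\min\{F_1,1\}\int_{\tau_1}^{\mathcal T}\tau^{-\frac{\mu+d-1}2}\dd\tau\leqslant C .
\end{equation}

\begin{corollary}\label{Cor sign}
Let $d\geqslant1$, $\mu\leqslant3-d$ and $T=\infty$. Then $F[\Phi_{\lambda,\omega}](\tau)\leqslant0$ for all $\tau\geqslant\tau_0$, all $\lambda>\lambda_0$ and all $\omega$.
\end{corollary}

\begin{proof}
The integral in \eqref{main2} diverges, so $F[\Psi_0](\tau_1)\leqslant0$ for all $\tau_1$ and $L$. As $L\to\infty$ we have $G'(\sigma)\to\lambda\e^{\lambda\sigma}$, while $G'(\sigma)\lesssim\e^{\lambda\sigma}$ uniformly for $\sigma\leqslant R$ and $L\geqslant1$. By dominated convergence, $F[\Psi_0](\tau_1)\to F[\Phi_{\lambda,\omega}](\tau_1)$.
\end{proof}

The first assertion of Theorem \ref{Thm criterion} is the case $\tau=\tau_0$ of this corollary. For the data in the second assertion, \eqref{D} and $c^2A=P-\Pi$ give
\[
M=\varepsilon g+O(\varepsilon^2),\qquad D=\varepsilon c^{-2}f+O(\varepsilon^2)\qquad\mbox{at }\tau=\tau_0.
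\]
By the same limit $L\to\infty$, we can fix $L$, independently of $\varepsilon$, so that $F[\Psi_0](\tau_0)\gtrsim\varepsilon$ for small $\varepsilon$. Then \eqref{main2} gives $\mathcal T\lesssim\varepsilon^{-2/(3-d-\mu)}$ if $\mu<3-d$, and $\log\mathcal T\lesssim\varepsilon^{-1}$ if $\mu=3-d$. Since $\mathcal T=\phi_k(T)$, this is \eqref{lifespan}, and Theorem \ref{Thm criterion} is proved.

\begin{remark}\label{Rem generic}
Condition \eqref{criterion} is stable under uniformly small perturbations supported in a fixed compact set. It also holds on a dense set. Indeed, take any admissible data with $S_0\subset\{x\cdot\omega\leqslant R\}$, and add to $p_0$ an arbitrarily small, smooth, nonnegative bump supported in $\{x\cdot\omega\geqslant R+1\}$. Then $D>0$ where the bump is positive. Since $\kappa(\lambda)\to c$ as $\lambda\to\infty$, \eqref{criterion} holds for large $\lambda$.
\end{remark}

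\section{Relativistic Euler equations in Minkowski spacetime: data with positive energy}\label{Sec Minkowski}

In this section $k=\mu=0$, $\tau=t$ and $\Sigma=\R^3$. The quantities $\mathcal E$ and $\mathcal N$ are conserved, and so is
\[
\mathcal H\doteq\mathcal E-\mathcal N=\int_{\R^3}\eta\dd x .
\]
By \eqref{eta} and Lemma \ref{Lemma thermo} (i), we have $\eta\geqslant0$, and $\mathcal H>0$ unless the data coincide with the background. Our goal is the following necessary condition for global existence.

\begin{proposition}\label{Prop necessary}
Let $c^2\leqslant3/7$ and $\vartheta\doteq\min\big\{1,\frac2{5c^2}-\frac13\big\}$. If $T=\infty$, then
\begin{equation}\label{necessary}
\mathcal N+(2\vartheta-1)\mathcal H\leqslant0 .
\end{equation}
\end{proposition}

For $c^2\leqslant3/10$ we have $\vartheta=1$, and \eqref{necessary} reads $\mathcal E\leqslant0$. For $c^2\leqslant3/7$ we have $2\vartheta-1\geqslant1/5$, and \eqref{necessary} forces $\mathcal N<0$ for nontrivial data. Thus Proposition \ref{Prop necessary} implies parts (i) and (ii) of Theorem \ref{Thm energy}.

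\subsection{Superposition of the exponential solutions}

Assume that $T=\infty$ and $S_0\subset\{|x|\leqslant R\}$. Put $\tilde t\doteq t+R/c$. Then
\begin{equation}\label{ell}
c\leqslant c\tilde t-x\cdot\omega\leqslant2c\tilde t\qquad\mbox{for }x\in S(t).
\end{equation}
Following \cite{WY19,Pal20}, for $q>-1$ we introduce the functional
\begin{align*}
\mathcal U_q(t)&\doteq\frac1{\Gamma(q+1)}\int_0^\infty\big\langle\lambda^{-1}F[\Phi_{\lambda,\omega}](t)\big\rangle\,\e^{-\lambda R}\lambda^q\dd\lambda
=\int_{\R^3}\bigg\langle\frac{M\cdot\omega+cD}{(c\tilde t-x\cdot\omega)^{q+1}}\bigg\rangle\dd x .
\end{align*}
Here $\Phi_{\lambda,\omega}=\e^{\lambda(x\cdot\omega-ct)}$, and Fubini's theorem applies by \eqref{ell}. Since $\lambda_0=0$, Corollary \ref{Cor sign} gives
\begin{equation}\label{U sign}
\mathcal U_q(t)\leqslant0\qquad\mbox{for all }t\geqslant1 .
\end{equation}
On the other hand, Proposition \ref{Prop identity} yields
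\[
\frac{\mathrm d}{\mathrm dt}F[\Phi_{\lambda,\omega}]=\lambda^2\int_{\R^3}Q_\omega\,\Phi_{\lambda,\omega}\dd x,\qquad Q_\omega\doteq Y(V\cdot\omega-cZ)^2+\Pi\geqslant0 .
\]
Integrating in $\lambda$ and using \eqref{ell}, we find
\begin{equation}\label{U prime}
\mathcal U_q'(t)=(q+1)\int_{\R^3}\bigg\langle\frac{Q_\omega}{(c\tilde t-x\cdot\omega)^{q+2}}\bigg\rangle\dd x\geqslant\frac{q+1}{(2c\tilde t\,)^{q+1}}\int_{\R^3}\bigg\langle\frac{Q_\omega}{c\tilde t-x\cdot\omega}\bigg\rangle\dd x .
\end{equation}

\subsection{A lower bound for the spherical mean}

We compare the last integrand with the derivative of $\log(\tilde t^{\,2}-|x|^2)$ along the conserved current $(\eta,YZV)$.

\begin{lemma}\label{Lemma mean}
Let $c^2\leqslant3/7$ and $|x|<c\tilde t$. Then
\[
\bigg\langle\frac{Q_\omega}{c\tilde t-x\cdot\omega}\bigg\rangle\geqslant2c\vartheta\,\frac{\tilde t\,\eta-YZ\,V\cdot x}{\tilde t^{\,2}-|x|^2}.
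\]
\end{lemma}

\begin{proof}
After a rotation we may assume $x=c\tilde t\,(b,0,0)$ with $0\leqslant b<1$. Write $V=(V_1,V_\perp)$ and $\zeta\doteq c^2/(1-c^2b^2)$. Multiplying by $c\tilde t$, we have to prove
\begin{equation}\label{goal}
\Big\langle\frac{Q_\omega}{1-b\omega_1}\Big\rangle\geqslant2\vartheta\zeta\,(\eta-cb\,YZV_1).
\end{equation}
The coordinate $\omega_1$ is uniformly distributed on $[-1,1]$. Therefore
\[
I\doteq\Big\langle\frac{\omega_1^2}{1-b\omega_1}\Big\rangle=\sum_{j\geqslant0}\frac{b^{2j}}{2j+3},\qquad
J\doteq\Big\langle\frac{\omega_2^2}{1-b\omega_1}\Big\rangle=\sum_{j\geqslant0}\alpha_jb^{2j},
\]
where $\alpha_j\doteq1/((2j+1)(2j+3))$. Furthermore, $\langle\omega_1/(1-b\omega_1)\rangle=bI$ and $\langle1/(1-b\omega_1)\rangle=1+b^2I$. It follows that
\[
\Big\langle\frac{Q_\omega}{1-b\omega_1}\Big\rangle=Y\Big(I\,(V_1-cbZ)^2+J\,|V_\perp|^2+c^2Z^2\Big)+(1+b^2I)\,\Pi .
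\]
By \eqref{eta} and the identity $\zeta=c^2(1+b^2\zeta)$, we also have
\[
2\zeta(\eta-cb\,YZV_1)=Y\Big(\zeta\,(V_1-cbZ)^2+\zeta\,|V_\perp|^2+c^2Z^2\Big)+(1+b^2\zeta)\,2c^2\Theta .
\]
We know that $I\geqslant J$, $\Pi\geqslant2c^2\Theta\geqslant0$ and $\vartheta\leqslant1$. So \eqref{goal} follows term by term once we show $J\geqslant\vartheta\zeta$.

For $j\geqslant2$ we have $\alpha_j/\alpha_{j-1}=(2j-1)/(2j+3)\geqslant3/7\geqslant c^2$. Hence
\[
(1-c^2b^2)J=\frac13+\Big(\frac1{15}-\frac{c^2}3\Big)b^2+\sum_{j\geqslant2}(\alpha_j-c^2\alpha_{j-1})b^{2j}\geqslant\min\Big\{\frac13,\frac25-\frac{c^2}3\Big\}.
\]
The minimum equals $1/3$ for $c^2\leqslant1/5$ and $2/5-c^2/3$ otherwise. In both cases it is at least $\vartheta c^2$, as required.
\end{proof}

\subsection{The limit $q\downarrow-1$}

We can now prove Proposition \ref{Prop necessary}. The function
\[
B(t)\doteq\frac12\int_{S(t)}\eta\,\log\big(1-|x|^2/\tilde t^{\,2}\big)\dd x
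\]
satisfies $|B|\leqslant\frac12|\log(1-c^2)|\,\mathcal H$, because $\eta\geqslant0$ and $|x|\leqslant c\tilde t$ on $S(t)$. By the first identity in \eqref{laws},
\[
\int_{S(t)}\frac{\tilde t\,\eta-YZ\,V\cdot x}{\tilde t^{\,2}-|x|^2}\dd x=\frac{\mathrm d}{\mathrm dt}\,\frac12\int_{S(t)}\eta\,\log(\tilde t^{\,2}-|x|^2)\dd x=\frac{\mathcal H}{\tilde t}+B'(t).
\]
Let $\gamma\doteq q+1$. Combining \eqref{U sign}, \eqref{U prime} and Lemma \ref{Lemma mean}, we get
\begin{equation}\label{last}
0\geqslant\mathcal U_q(1)+2c\vartheta\,(2c)^{-\gamma}\int_1^\infty\gamma\,\tilde t^{\,-\gamma}\Big(\frac{\mathcal H}{\tilde t}+B'(t)\Big)\dd t .
\end{equation}
The first term in the integral contributes $(1+R/c)^{-\gamma}\mathcal H$. After an integration by parts, the second is at most $2\gamma\sup|B|$ in absolute value. Finally, since $\langle\omega\rangle=0$,
\[
\lim_{q\downarrow-1}\mathcal U_q(1)=c\int_{\R^3}D\dd x=c\,(\mathcal N-\mathcal H).
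\]
Letting $\gamma\downarrow0$ in \eqref{last}, we obtain $0\geqslant c(\mathcal N-\mathcal H)+2c\vartheta\mathcal H$, which is \eqref{necessary}.

\subsection{Global solutions for $c^2>1/3$}

Gavrilov \cite{Gav19} (see also \cite{CLV19}) constructed a vector field $U\not\equiv0$ and a function $\varpi$, both in $\mathcal C_0^\infty(\R^3)$, such that
\[
\dv U=0,\qquad \dv(U\otimes U)+\nabla\varpi=0,\qquad U\cdot\nabla\varpi=0 .
\]
Multiplying the second equation by $U$ gives $U\cdot\nabla|U|^2=0$. Multiplying it by $x$ and integrating gives $\int\varpi\dd x=-\frac13\int|U|^2\dd x$. For small $\varepsilon>0$, set
\[
p=\bar p+\varepsilon^2\varpi,\qquad s=\bar s,\qquad u=\varepsilon(\rho+p)^{-1/2}U .
\]
Then $(\rho+p)u\otimes u=\varepsilon^2U\otimes U$. Both $nu$ and $M$ are products of $U$ with a function of $(\varpi,|U|^2)$, so they are divergence free. We thus have a time-independent solution of \eqref{Euler}. Its energy is
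\[
\mathcal E=\varepsilon^2\int_{\R^3}\big(|U|^2+c^{-2}\varpi\big)\dd x+O(\varepsilon^4)=\varepsilon^2\Big(1-\frac1{3c^2}\Big)\int_{\R^3}|U|^2\dd x+O(\varepsilon^4),
\]
which is positive for small $\varepsilon$ when $c^2>1/3$. This completes the proof of Theorem \ref{Thm energy}.

\section{Relativistic Euler equations in EdeS spacetime: instability of the homogeneous fluid}\label{Sec EdeS}

\subsection{The case $\Sigma=\R^3$}

We apply Proposition \ref{Prop main} to wide, thin pulses of Knapp type. Fix $\beta\in(1,2-\mu)$ and a nonnegative, nontrivial $f\in\mathcal C_0^\infty(\R^3)$ supported in the unit ball. For large $\Lambda$, let
\[
p_0=\bar p+\Lambda^{-\beta}f(x_1,x_2/\Lambda,x_3/\Lambda),\qquad u_0=0 .
\]
Then $\|p_0-\bar p\|_{H^j}\lesssim\Lambda^{1-\beta}\to0$ for every $j$.

Take $\omega=(1,0,0)$, $\tau_1=\tau_0$, $R=1$, $L=c\tau_0+2$ and any $\lambda>\lambda_0$. At the initial time $M=0$ and $D\approx p_0-\bar p$, while $-\partial_\tau\Psi_0\approx1$ for $|x_1|\leqslant1$. Hence $F_1\approx\Lambda^{2-\beta}$.

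A point of $S(\tau)$ lies within distance $c\tau$ of the cylinder $\{|x_1|\leqslant1,\ |(x_2,x_3)|\leqslant\Lambda\}$. If also $x_1\geqslant c\tau-L$, then $|(x_2,x_3)|\leqslant\Lambda+\sqrt{2c\tau(L+1)}$. So we may take $m(\tau)=C(\Lambda^2+\tau)$. If $\mathcal T\geqslant2\Lambda^2$, we restrict the integral in \eqref{main} to $[\Lambda^2,2\Lambda^2]$ and obtain $\Lambda^{2-\beta-\mu}\lesssim1$, uniformly in $\Lambda$. This is false for large $\Lambda$, and Theorem \ref{Thm instability} (i) follows.

\subsection{The case $\Sigma=\T^3$}

On the torus there is no undisturbed region ahead of the wave. We use instead the method of Lax \cite{Lax64}, with time weights as in the study of damped Newtonian gases \cite{Sug18}. By the standard local theory \cite{Maj84}, the solution is unique, and it remains smooth and can be continued as long as $(\log n,u)$ is bounded in $\mathcal C^1$. In particular, it depends only on $\tau$ and $x=x_1$, and $u=(\sinh\psi,0,0)$.

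The first and third equations in \eqref{Euler} give
\[
\partial_\tau(n\cosh\psi)+\partial_x(n\sinh\psi)=0,\qquad\partial_\tau(\tau^\mu h\sinh\psi)+\partial_x(\tau^\mu h\cosh\psi)=0 .
\]
Thus $\int_\T h\sinh\psi\dd x=0$, so that $\psi(\tau,\cdot)$ has a zero for every $\tau$. Since $h=n^{c^2}$, the Riemann invariants $r_\pm\doteq\psi\pm c\log n$ satisfy
\begin{equation}\label{Riemann}
\partial_\pm r_\pm=-\frac\mu\tau g_\pm(\psi),\qquad\partial_\pm\doteq\partial_\tau+v_\pm(\psi)\partial_x,
\end{equation}
where
\[
v_\pm(\psi)\doteq\frac{\tanh\psi\pm c}{1\pm c\tanh\psi},\qquad g_\pm(\psi)\doteq\frac{\tanh\psi}{1\pm c\tanh\psi}.
\]
The functions $g_\pm$ have the sign of $\psi=(r_++r_-)/2$. Therefore $\max_{x,\pm}|r_\pm|$ is nonincreasing, and $|r_\pm|\lesssim\varepsilon$ on $[\tau_0,\mathcal T)$.

Let $w_\pm\doteq\partial_xr_\pm$. From \eqref{Riemann} we obtain
\[
\partial_\pm w_\pm=-\frac12\Big(v_\pm'w_\pm+\frac\mu\tau g_\pm'\Big)(w_++w_-),\qquad
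w_\mp=\frac{2\partial_\pm\psi+\frac\mu\tau(g_++g_-)}{v_\pm-v_\mp}.
\]
Define $E_\pm(\psi)$ and $B_\pm(\psi)$ by
\[
E_\pm'=\frac{E_\pm v_\pm'}{v_\pm-v_\mp},\quad E_\pm(0)=1,\qquad B_\pm'=\frac{E_\pm g_\pm'}{v_\pm-v_\mp},\quad B_\pm(0)=0,
\]
and put $z_\pm\doteq E_\pm w_\pm+\frac\mu\tau B_\pm$. The terms containing $\partial_\pm\psi$ cancel in $\partial_\pm z_\pm$. Using $g_\pm'=1+O(\psi)$ and $g_\pm,B_\pm=O(\psi)$, we find
\begin{equation}\label{Riccati}
\partial_\pm z_\pm=-\frac{v_\pm'}{2E_\pm}z_\pm^2-\frac\mu{2\tau}z_\pm+O\Big(|\psi|\Big(\frac{|z_\pm|}\tau+\frac1{\tau^2}\Big)\Big),
\end{equation}
where $v_\pm'/E_\pm=1-c^2+O(\varepsilon)$.

Periodicity allows us to control $\psi$ by the compression alone, which is what the critical case requires. Let
\[
X(\tau)\doteq\max_{x,\pm}(-z_\pm),\qquad w_*(\tau)\doteq\max_{x,\pm}(-w_\pm)\geqslant0.
\]
Since $\psi$ is $1$-periodic, has a zero, and satisfies $\partial_x\psi\geqslant-w_*$, we have $|\psi|\leqslant w_*$. Hence $X\geqslant w_*/2-Cw_*/\tau$. For a large $\tau_1$ independent of $\varepsilon$, this gives
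\[
|\psi|\leqslant w_*\leqslant4X\qquad\mbox{for }\tau\geqslant\tau_1 .
\]
The function $X$ is locally Lipschitz. We evaluate \eqref{Riccati} at a point where the maximum is attained and enlarge $\tau_1$ to absorb the term $CX^2/\tau$. For almost every $\tau\geqslant\tau_1$ we get
\[
X'\geqslant\frac{1-c^2}4X^2-\frac\mu{2\tau}X-\frac C{\tau^2}X .
\]
Thus $X_1\doteq\tau^{\mu/2}\e^{-C/\tau}X$ satisfies $X_1'\gtrsim\tau^{-\mu/2}X_1^2$.

On the fixed interval $[\tau_0,\tau_1]$, the pair $(r_+,r_-)/\varepsilon$ converges in $\mathcal C^1$ to a solution of the linearized system. This solution is not constant in $x$ at time $\tau_1$, by backward uniqueness. Therefore $X_1(\tau_1)\gtrsim w_*(\tau_1)\gtrsim\varepsilon$, and integration gives
\[
\int_{\tau_1}^{\mathcal T}\tau^{-\mu/2}\dd\tau\lesssim\varepsilon^{-1}.
\]
In the same way, \eqref{Riccati} shows that $X_2\doteq\tau^{\mu/2}\e^{C/\tau}\max_{x,\pm}|z_\pm|$ satisfies $X_2'\lesssim\tau^{-\mu/2}X_2^2$, with $X_2(\tau_1)\lesssim\varepsilon$. So the solution stays bounded in $\mathcal C^1$ as long as $\varepsilon\int_{\tau_1}^\tau r^{-\mu/2}\dd r$ is below a fixed small constant. We conclude that $\int_{\tau_1}^{\mathcal T}\tau^{-\mu/2}\dd\tau\approx\varepsilon^{-1}$. Since $(1-k)(2-\mu)=2-3k(1-c^2)$, this proves Theorem \ref{Thm instability} (ii).

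\section{Final remarks}

For $\mu=0$ and $d=2,3$, the estimates \eqref{lifespan} have, in the variable $\tau$, the same orders as those for the Newtonian gas in \cite{JZ20,LS23}. For the radiation fluid we have $\mu=0$ for every $k$. Hence Theorem \ref{Thm energy} (ii) holds for this fluid in every generalized EdeS spacetime with $\Sigma=\R^3$. It complements the small data instability of \cite{Spe13} with a statement about all nontrivial data having $\mathcal N\geqslant0$.

Some questions are not answered here. We do not know whether $\mathcal E>0$ alone implies blow-up when $3/10<c^2\leqslant1/3$. In that range $\vartheta\geqslant13/15$, so Proposition \ref{Prop necessary} gives blow-up whenever $\mathcal E>\frac4{15}\mathcal H$. We do not claim that the condition $\mu<1$ in Theorem \ref{Thm instability} (i) is sharp. Finally, as in \cite{Sid85,GT99}, the test function argument proves that no global $\mathcal C^1$ solution exists, but it does not describe the singularity.

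\end{document}
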